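\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{tlemma}[theorem]{Twin Lemma}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Int}{\operatorname{int}}

\title{Open (G) consistently implies a point-countable base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The point-countable base problem of Collins, Reed and Roscoe asks whether
every space satisfying open (G) has a point-countable base.
We prove that the answer is positive under GCH, and also if $0^\sharp$ does
not exist. For spaces of density less than $\aleph_{\omega\cdot\omega}$ we
prove it in ZFC.
\end{abstract}
\maketitle

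\section{Introduction}

The density of a space $X$ is denoted by $d(X)$, with the convention that
$d(X)\ge\omega$. A base is {\em point-countable} if every point belongs to
only countably many of its members. Neighbourhoods are open, and no
separation axiom is assumed. We write $\cf[\sigma]^{\le\nu}$ for the least
size of a $\subset$-cofinal subfamily of $[\sigma]^{\le\nu}$.

The condition {\em open (G)}, recalled in Definition \ref{df:G}, comes from
the work on metrizability in \cite{CR} and \cite{CRRR}. Every space with a
point-countable base satisfies it. The converse is the subject of \cite{CRR}:

\begin{problem}
Does every space satisfying open (G) have a point-countable base?
\end{problem}

The answer is known to be positive for spaces of density at most $\omega_1$
and for semi-stratifiable spaces (see \cite{CRR} and \cite{MRRC}), and for
generalized ordered spaces \cite{G1}. As far as we know, the case of density
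$\omega_2$ was open, and neither answer to the problem was known to be
consistent.

We prove that a positive answer is consistent. In fact, a counterexample must
have density at least $\aleph_{\omega\cdot\omega}$, and its existence implies
both that GCH fails and that $0^\sharp$ exists. We do not decide whether a
counterexample is consistent relative to large cardinals.

One step of our proof resembles the way Shelah \cite{Sh} rules out irreducible bases:
an open set squeezed between two neighbourhoods of one point is made to work
for a twin of that point as well. His twins come from a $\Delta$-system, and
he obtains the required inclusions by amalgamating forcing conditions. Here
an exchange of twins (we borrow his term) is used to build a base, and there is no forcing. The
twins come from elementarity, and open (G) provides the inclusions. Elementary
submodels were applied to open (G) in \cite{G2}. The use of squares and
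covering at singular cardinals follows a familiar pattern, see for example
\cite{FS}.

\begin{definition}\label{df:G}
A space $X$ satisfies {\em open (G)} if one can assign a countable family
$\mc W(y)$ of open sets to each $y\in X$, and a neighbourhood $V(x,U)$ of $x$
to each open set $U$ and each $x\in U$, so that
\begin{equation}\tag{G}
\text{for every $y\in V(x,U)$ there is $W\in\mc W(y)$ with $x\in W\subset U$.}
\end{equation}
\end{definition}

One usually also requires the members of $\mc W(y)$ to contain $y$. We shall
not need this.

\begin{theorem}\label{tm:main}
A space $X$ satisfying open (G) has a point-countable base provided that one
of the following holds:
\begin{enumerate}[(A)]
\item $d(X)<\aleph_{\omega\cdot\omega}$,
\item every limit cardinal is a strong limit,
\item $\square_\mu$ holds for every singular cardinal $\mu$, and
$\cf[\sigma]^{\le\nu}=\sigma$ for all cardinals $\nu,\sigma$ with
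$\omega\le\nu<\cf\sigma$.
\end{enumerate}
\end{theorem}

GCH implies (B). If $0^\sharp$ does not exist, then by Jensen's covering
theorem \cite{DJ} every uncountable set of ordinals is contained in a
constructible set of the same size, and both parts of (C) are standard
consequences of this.

\medskip
\noindent{\sl Proof.}
We shall show that every point has a local base consisting of sets which all
nearby points can name.

Assume that the underlying set of $X$ is a cardinal, and put
$\Theta=\beth_{\omega+\omega}(|X|+\omega)^+$. Fix a countable
$\mathfrak M\prec H(\Theta)$ containing $X$, its topology, and the functions
$\mc W$ and $V$. A {\em rule} is a function $f\in\mathfrak M$ with domain $X$
whose values are countable sets.

Fix $x\in X$. A set $C$ is {\em visible} if there are a rule $f$ and a
neighbourhood $W$ of $x$ such that $f(y)\cap C\ne\emptyset$ for all $y\in W$.
Visible sets are nonempty, and their supersets are visible. Put
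\[
K=K(x)=\{a:\{a\}\text{ is visible}\}.
\]
Let $\mc N(U)$ be the family of neighbourhoods of $x$ contained in $U$.

\begin{claim}\label{cl:basic}\leavevmode
\begin{enumerate}[(i)]
\item $K$ is a countable elementary submodel of $H(\Theta)$, and
$\mathfrak M\subset K$.
\item If $F\in K$ is a function on $X$ with countable values, and $F(y)$ meets
$C$ for all $y$ in a neighbourhood of $x$, then $C$ is visible.
\item If $C_1,\dots,C_n$ are visible and the function $h\in K$ is defined on
$C_1\times\dots\times C_n$, then $h[C_1\times\dots\times C_n]$ is visible.
\item If $N\in K$ and $\{S\subset C:S\cap N\ne\emptyset\}$ is visible, then
$C\cap N$ is visible.
\item If $U$ is a neighbourhood of $x$, then $U$ and $\mc N(U)$ are visible.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The constant rules give $\mathfrak M\subset K$. The set $K$ is countable
because it is covered by the sets $f(x)$, where $f$ is a rule. To check the
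Tarski--Vaught criterion, let the rules $f_1,\dots,f_n$ witness
$a_1,\dots,a_n\in K$, and let $R\in\mathfrak M$ be the union of all their
values. Given a formula, there is a Skolem function $h\in\mathfrak M$ for it
with domain $R^n$. The rule $y\mapsto h[f_1(y)\times\dots\times f_n(y)]$ shows
that $h(a_1,\dots,a_n)\in K$.

(ii) Let the rule $g$ witness $F\in K$. Let $f(y)$ be the union of the sets
$F'(y)$, where $F'\in g(y)$ is a function on $X$ with countable values. Then
$f$ is a rule, and $F(y)\subset f(y)$ for all $y$ near $x$.

(iii) Take witnessing rules $f_1,\dots,f_n$ and apply (ii) to
\[
F(y)=h\bigl[(f_1(y)\times\dots\times f_n(y))\cap\operatorname{dom}h\bigr].
\]

(iv) Take a witnessing rule $f$ and a well-ordering of $N$ in $K$. Apply (ii)
to $F(y)=\{\min(S\cap N):S\in f(y),\ S\cap N\ne\emptyset\}$.

(v) Use the rules $y\mapsto\{y\}$ and $y\mapsto\mc W(y)$.
\end{proof}

In particular, every countable element of $K$ is a subset of $K$.

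\begin{claim}\label{cl:base}
If for each $x\in X$ the set $K(x)$ meets every neighbourhood of $x$, then $X$
has a point-countable base.
\end{claim}

\begin{proof}
This is a variant of the criterion in terms of pointed open covers from
\cite{MRRC}. For an open set $W$ and a rule $f$ put
\[
B(W,f)=W\cap\Int\{y:W\in f(y)\}.
\]
A point belongs to $B(W,f)$ for only countably many pairs $(W,f)$. Let $U$ be
a neighbourhood of $x$, and pick $d\in K(x)\cap V(x,U)$. By (G) there is
$W\in\mc W(d)\subset K(x)$ with $x\in W\subset U$. If $f$ witnesses
$W\in K(x)$, then $x\in B(W,f)\subset U$.
\end{proof}

The point $x$ is fixed from now on. For an uncountable cardinal $\lambda$ let
\[
K_\lambda=\bigcup\{N\in K:|N|<\lambda\}.
\]
Call a family $\mc A$ of sets a {\em nest} if the following holds for every
uncountable $\lambda$: if all members of $\mc A$ meet $K_\lambda$, then for
each $A\in\mc A$ there is $N\in K$ with $|N|<\lambda$ such that $A\cap N$ is
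visible. We shall argue by induction on $\lambda$ about the statement
\begin{equation}\tag*{$(*)_\lambda$}
\text{if all members of a nest meet $K_\lambda$, then they all meet $K$.}
\end{equation}
Since $K_{\omega_1}=K$, the statement $(*)_{\omega_1}$ is trivial.

\begin{claim}\label{cl:nest}
Let $\mc O\in K$ be a family of open sets, and let
$\mc W':X\to[\mc O]^{\le\omega}$ belong to $K$. Assume that whenever
$x\in U\in\mc O$, there is $U^-\in\mc O$ containing $x$ such that for each
$y\in U^-$ some $W\in\mc W'(y)$ satisfies $x\in W\subset U$. Then
$\{U\in\mc O:x\in U\}$ is a nest.
\end{claim}

\begin{proof}
Suppose that all members of this family meet $K_\lambda$, and let $U$ be one
of them. Choose successively
\begin{align*}
&d_1\in U^-\cap K_\lambda, && W_1\in\mc W'(d_1)\text{ with }x\in W_1\subset U,\\
&d_2\in (W_1^-)^-\cap K_\lambda, && W_2\in\mc W'(d_2)\text{ with }
x\in W_2\subset W_1^-.
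\end{align*}
Say that a point $z$ {\em fits} a pair $(O_1,O_2)$ of open sets if for each
$y\in O_2$ there is $s\in\mc W'(y)$ with $z\in s\subset O_1$. Thus $x$ fits
$(W_1,W_2)$.

Take $D\in K$ with $\{d_1,d_2\}\subset D\subset X$ and $|D|<\lambda$. By
elementarity there is $N\in K$ of size less than $\lambda$ which contains a
fitting point for every pair from $\bigcup_{d\in D}\mc W'(d)$ that has one.
Let $z\in N$ fit $(W_1,W_2)$. Since $W_2$ is a neighbourhood of $x$, the family
$\{s:z\in s\subset U\}$ is visible by Claim \ref{cl:basic}(ii). So $U\cap N$ is
visible by Claim \ref{cl:basic}(iv).
\end{proof}

In particular, the neighbourhoods of $x$ form a nest. They all meet
$K_{d(X)^+}$, because $K$ has an element which is dense in $X$ and has size at
most $d(X)$. By Claim \ref{cl:base}, {\em it is enough to prove}
$(*)_{d(X)^+}$.

Call a regular uncountable cardinal $\theta\in K$ with $\theta\le d(X)$
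{\em tame} if every visible subset of $\theta$ has an element below
$\sup(K\cap\theta)$.

\begin{claim}\label{cl:tame}
If $\theta\in K$ is regular, $\omega<\theta\le d(X)$, and $(*)_\theta$ holds,
then $\theta$ is tame.
\end{claim}

\begin{proof}
Put $\delta=\sup(K\cap\theta)$. Then $\delta<\theta$ and
$K\cap\theta\subset\delta$. Suppose that the interval $[\delta,\theta)$ is
visible. We construct a nest violating $(*)_\theta$.

Let $\mc F$ be the set of all functions
$f:X\times\theta\to[\theta]^{\le\omega}$ that belong to $K$. For $f\in\mc F$, a
nonempty open set $s$ and $a<\theta$ put
\[
f_s(a)=\bigcap_{y\in s}f(y,a),\qquad
K[a]=\bigcup\{f_s(a):f\in\mc F,\ s\in\mc N(X)\}.
\]
Clearly $a\in K[a]$. If $a\in K$, then $K[a]\subset K$ by Claim
\ref{cl:basic}(ii). If $b\in K[a]$, then $K[b]\subset K[a]$, because for
$f,g\in\mc F$ the function $(y,a)\mapsto\bigcup\{g(y,c):c\in f(y,a)\}$ is in
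$\mc F$.

We first show that
\begin{equation}\label{eq:next}
\begin{gathered}
\text{if $[\beta,\theta)$ is visible, then there is $\beta'\in K[\beta]$}\\
\text{such that $[\beta,\beta')$ and $[\beta',\theta)$ are both visible.}
\end{gathered}
\end{equation}
Let the rule $r$ and the neighbourhood $W$ witness that $[\beta,\theta)$ is
visible, and put $m(z)=\sup(r(z)\cap\theta)<\theta$ for $z\in X$. For each
$s\in\mc N(W)$ we have $\beta\le\min m[s]\le m(x)$. By Claim
\ref{cl:basic}(iii) and (v), the interval $[\beta,m(x)]$ is visible. Let the
rule $r_1$ and the neighbourhood $W_1$ witness this.

For a nonempty open set $s$ and $a<\theta$, let $g(s,a)$ be the least
$b<\theta$ such that $r_1(z)$ meets $[a,b)$ for every $z\in s$. If there is no
such $b$, put $g(s,a)=0$. Then $g\in K$. For $a=\beta$ and $s\in\mc N(W_1)$
such a $b$ exists, and $g(s,\beta)$ does not increase when $s$ shrinks. So
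there is $W_2\in\mc N(W_1)$ such that $g(s,\beta)$ has the same value $\beta'$
for all $s\in\mc N(W_2)$. The interval $[\beta,\beta')$ is visible, by $r_1$
and $W_2$.

Define $f\in\mc F$ by $f(y,a)=\{g(s,a):\emptyset\ne s\in\mc W(y)\}$, and put
$W_3=V(x,W_2)$. By (G) we have $\beta'\in f_{W_3}(\beta)\subset K[\beta]$.
Moreover, for all $s\in\mc N(W_3)$ and $\alpha\in[\beta,\theta)$,
\[
\beta'\le\sup\bigcup_{a\le\alpha}f_s(a)<\theta,
\]
since $\theta$ is regular and each $f_s(a)$ is countable. So $[\beta',\theta)$
is visible by Claim \ref{cl:basic}(iii). This proves (\ref{eq:next}).

Put $\beta_0=\delta$, and obtain $\beta_{n+1}$ from $\beta_n$ by
(\ref{eq:next}). Let
\[
A_n=\{a<\theta:K[a]\not\subset\beta_n\}.
\]
Every $\beta_n$ is in $K[\delta]$, so $\delta\in A_n$ for all $n$. On the other
hand, $A_0\cap K=\emptyset$. Next we show that
\begin{equation}\label{eq:chain}
\text{if $a\in A_{n+1}$, then $\{S:a\in S\subset A_n\}$ is visible.}
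\end{equation}
Choose $f\in\mc F$ and a neighbourhood $U$ of $x$ with
$f_U(a)\not\subset\beta_{n+1}$. The function
\[
S(s,\alpha)=\{a'<\theta:f_s(a')\not\subset\alpha\}
\]
belongs to $K$. If $s\in\mc N(U)$ and $\alpha\in[\beta_n,\beta_{n+1})$, then
$a\in S(s,\alpha)\subset A_n$. Hence (\ref{eq:chain}) follows from Claim
\ref{cl:basic}(iii).

By (\ref{eq:chain}) and Claim \ref{cl:basic}(iv), if $A_{n+1}$ meets $N\in K$,
then $A_n\cap N$ is visible. So $\{A_n:n<\omega\}$ is a nest. If some $A_n$
were disjoint from $\delta$, then every $S$ with $\delta\in S\subset A_n$ would
have minimum $\delta$, and (\ref{eq:chain}) would give $\delta\in K$. Therefore
each $A_n$ meets some ordinal $\gamma\in K\cap\theta$, and so it meets
$K_\theta$. As $A_0$ misses $K$, this contradicts $(*)_\theta$.
\end{proof}

Tameness only yields one small element of a visible set. The next lemma will
yield a visible set of small elements, and this is what we need at limit
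cardinals.

Suppose that $K$ contains a cardinal $\theta\le d(X)$, a sequence
$\langle P_\alpha:\alpha<\theta\rangle$ of subsets of $\theta$, and a function
$\varphi:X\to\theta$. For an open set $s$ put
\[
L(s)=\{(z,U):U\text{ is open},\ z\in U,\ s\subset V(z,U)\}.
\]
We regard the members of $L(s)$ as twins over $s$. Say that $\alpha$
{\em serves} $(z,U)$ if $P_\alpha\cap\varphi[U]\ne\emptyset$. Define
$w_s:\theta\to\theta$ as follows. If $\alpha$ fails to serve some
$(z,U)\in L(s)$, choose one such pair and put $w_s(\alpha)=\varphi(z)$.
Otherwise put $w_s(\alpha)=0$. We make these choices so that the map
$s\mapsto w_s$ is in $K$. A set $M\subset\theta$ is {\em $s$-closed} if
$w_s[M]\subset M$ and every countable subset of $M$ is contained in $P_\alpha$
for some $\alpha\in M$.

\begin{tlemma}\label{lm:twins}
Let $W$ be a neighbourhood of $x$ and let $s\in\mc N(V(x,W))$. Assume that
$K$ contains a set $N\subset\theta$ and a well-ordering of $N$ which has an
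$s$-closed initial segment $M$. Then
\[
C'=\{\alpha\in N:P_\alpha\cap\varphi[W]\ne\emptyset\}
\]
is visible.
\end{tlemma}

Note that $W$, $s$ and $M$ need not belong to $K$.

\begin{proof}
Minima and initial segments refer to the given well-ordering. For $y\in X$ let
\[
G(y)=\{\min(\varphi[t]\cap N):t\in\mc W(y),\ \varphi[t]\cap N\ne\emptyset\}.
\]
This is a countable well-ordered set, so it has countably many initial
segments, counting $G(y)$ itself. For each of them, say $Y$, let $\alpha(Y)$ be
the least $\alpha\in N$ with $Y\subset P_\alpha$, if there is one. Let $F(y)$
be the set of all these $\alpha(Y)$. Then $F\in K$. By Claim
\ref{cl:basic}(ii), it suffices to show that $F(y)$ meets $C'$ for each
$y\in s$.

Fix $y\in s$ and put $Y=G(y)\cap M$. As $M$ is an $s$-closed initial segment,
$\alpha=\alpha(Y)$ exists and lies in $M\cap F(y)$. Suppose that
$\alpha\notin C'$. Then $\alpha$ does not serve the pair $(x,W)\in L(s)$. So
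there is a twin $(z,U)\in L(s)$ which is not served by $\alpha$ and satisfies
$\varphi(z)=w_s(\alpha)\in M$.

Since $y\in s\subset V(z,U)$, there is $t\in\mc W(y)$ with $z\in t\subset U$.
The minimum of $\varphi[t]\cap N$ is not above $\varphi(z)$, so it belongs to
$G(y)\cap M=Y\subset P_\alpha$. It also belongs to $\varphi[U]$. Thus $\alpha$
serves $(z,U)$, a contradiction.
\end{proof}

For an infinite cardinal $\nu$, call a set $C$ {\em $\nu$-visible} if there is
a function $F\in K$ on $X$, with values of size at most $\nu$, such that $F(y)$
meets $C$ for all $y$ in a neighbourhood of $x$. By Claim \ref{cl:basic}(ii),
the $\omega$-visible sets are just the visible sets.

\begin{claim}\label{cl:down}
Let $\nu<\theta$ be infinite cardinals in $K$. Assume that $\theta$ is tame and
that $\cf[\sigma]^{\le\nu}<\theta$ for all $\sigma<\theta$. If $R\in K$,
$|R|=\theta$ and $C\cap R$ is $\nu$-visible, then $C\cap R'$ is $\nu$-visible
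for some $R'\in K$ with $R'\subset R$ and $|R'|<\theta$.
\end{claim}

\begin{proof}
Using a bijection in $K$, we may assume that $C\subset R=\theta$. Let
$F:X\to[\theta]^{\le\nu}$ and the neighbourhood $W$ witness that $C$ is
$\nu$-visible.

Suppose first that $\theta=\omega_1$. The set $\{\sup F(y):y\in W\}$ is
visible, so $F(y)\subset\gamma$ for some $y\in W$ and
$\gamma\in K\cap\omega_1$. Then $\gamma$ is a countable element of $K$ meeting
$C$, and $R'=\gamma$ works.

Now let $\theta\ge\omega_2$. Choose in $K$ a sequence
$\langle P_\alpha:\alpha<\theta\rangle$ in $[\theta]^{\le\nu}$ and a function
$c:\theta\to\theta$ such that, for each $\beta<\theta$, every member of
$[\beta]^{\le\nu}$ is contained in some $P_\alpha$ with $\alpha<c(\beta)$. Let
$\varphi(y)$ be the least $\alpha$ with $F(y)\subset P_\alpha$.

For every open $s$, an ordinal below $\theta$ which has cofinality $\omega_1$
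and is closed under $c$ and $w_s$ is $s$-closed. Let $\gamma(s)$ be the least
such ordinal. The set $\{\gamma(s):s\in\mc N(V(x,W))\}$ is visible. By tameness
there are $s\in\mc N(V(x,W))$ and $\gamma\in K\cap\theta$ with
$\gamma(s)<\gamma$. The Twin Lemma, with $N=\gamma$ and $M=\gamma(s)$, shows
that
\[
C'=\{\alpha<\gamma:P_\alpha\cap\varphi[W]\ne\emptyset\}
\]
is visible. Let the rule $f$ witness this.

Put $Q_\alpha=\bigcup\{P_\beta:\beta\in P_\alpha\}$ and
$R'=\bigcup_{\alpha<\gamma}Q_\alpha$. Then $|Q_\alpha|\le\nu$, $R'\in K$ and
$|R'|<\theta$. If $\alpha\in C'$, then $Q_\alpha$ contains $F(z)$ for some
$z\in W$, so it meets $C$. Hence the function
$y\mapsto\bigcup\{Q_\alpha:\alpha\in f(y)\cap\gamma\}$ witnesses that
$C\cap R'$ is $\nu$-visible.
\end{proof}

We can now carry out the induction. Suppose that $(*)_{d(X)^+}$ fails, and let
$\lambda>\omega_1$ be the least cardinal for which $(*)_\lambda$ fails. Fix a
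nest $\mc A$ witnessing this failure. By Claim \ref{cl:tame},
\begin{equation}\label{eq:tame}
\text{every regular uncountable $\theta\in K\cap\lambda$ is tame.}
\end{equation}

\begin{claim}\label{cl:limit}
$\lambda$ is a limit of limit cardinals. Hence
$\aleph_{\omega\cdot\omega}\le\lambda\le d(X)$.
\end{claim}

\begin{proof}
By the minimality of $\lambda$, there is no uncountable $\sigma<\lambda$ such
that all members of $\mc A$ meet $K_\sigma$.

Suppose that $\lambda=\sigma^+$. Given $A\in\mc A$, take $N\in K$ such that
$|N|\le\sigma$ and $A\cap N$ is visible. We show that $A$ meets $K_\sigma$,
which is a contradiction. We may assume that $|N|=\sigma$, so
$\theta=\cf\sigma\in K$. Choose in $K$ a sequence
$\langle N_\xi:\xi<\theta\rangle$ of sets of size less than $\sigma$ which
increases to $N$. If $\theta=\omega$, then every $N_\xi$ is in $K$, and we are
done. Otherwise, the image of $A\cap N$ under
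$a\mapsto\min\{\xi:a\in N_\xi\}$ is a visible subset of $\theta$. By
(\ref{eq:tame}), $A$ meets $N_\xi$ for some $\xi\in K\cap\theta$, as required.

So $\lambda$ is a limit cardinal. The cardinals in $K\cap\lambda$ are unbounded
in $\lambda$, since otherwise $K_\lambda=K_\sigma$ for some uncountable
$\sigma<\lambda$.

Suppose that $\lambda=\nu^{+\omega}$ for an infinite cardinal $\nu$. Increasing
$\nu$, we may assume that $\nu\in K$. Given $A\in\mc A$, take $N\in K$ such
that $|N|<\lambda$ and $A\cap N$ is visible. Recall that
$\cf[\nu^{+n}]^{\le\nu}\le\nu^{+n}$ for every $n<\omega$. So finitely many
applications of Claim \ref{cl:down} give $R\in K$ such that $|R|\le\nu$ and
$A\cap R$ is $\nu$-visible, hence nonempty. Thus all members of $\mc A$ meet
$K_{\nu^+}$, which is again a contradiction.
\end{proof}

Claim \ref{cl:limit} contradicts (A), so the theorem holds in that case. For
the other two cases, note that some member of $\mc A$ misses $K$. As $\mc A$ is
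a nest,
\begin{equation}\label{eq:bad}
\begin{gathered}
\text{there are $N\in K$ with $|N|<\lambda$}\\
\text{and a visible set $C\subset N$ with $C\cap K=\emptyset$.}
\end{gathered}
\end{equation}
Choose $N$ and $C$ so that $\theta=|N|$ is as small as possible. Then
$\theta\in K$ is uncountable.

\begin{claim}\label{cl:B}
$\beth_\omega(\theta)\ge\lambda$. Hence (B) fails.
\end{claim}

\begin{proof}
Let the rule $f$ witness that $C$ is visible. For $B\subset N$ put
\[
O_B=\Int\{y:f(y)\cap B\ne\emptyset\},
\]
and let $\mc O_0=\{O_B:B\subset N\}$. Note that $x\in O_C$. Given a family
$\mc O_n$ of open sets, define
\begin{align*}
\mc O_n'&=\Bigl\{\Int\bigcap\mc S:\mc S\subset\mc O_n\Bigr\},\\
\mc W_n(y)&=\Bigl\{\Int\bigcap\{O\in\mc O_n:t\subset O\}:t\in\mc W(y)\Bigr\},\\
\mc O_{n+1}&=\mc O_n'\cup
\bigl\{\Int\{y:\mc W_n(y)\cap\mc B\ne\emptyset\}:\mc B\subset\mc O_n'\bigr\},
\end{align*}
where $\bigcap\emptyset=X$. Put $\mc O=\bigcup_n\mc O_n$ and
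$\mc W'(y)=\bigcup_n\mc W_n(y)$. Then $\mc O,\mc W'\in K$ and
$|\mc O|\le\beth_\omega(\theta)$.

If $x\in U\in\mc O_n$, let $\mc B=\{O\in\mc O_n':x\in O\subset U\}$ and
\[
U^-=\Int\{y:\mc W_n(y)\cap\mc B\ne\emptyset\}\in\mc O.
\]
By (G) we have $x\in V(x,U)\subset U^-$. So $\{U\in\mc O:x\in U\}$ is a nest by
Claim \ref{cl:nest}. By elementarity, some set in $K$ of size at most
$\beth_\omega(\theta)$ meets every nonempty member of $\mc O$.

If $\beth_\omega(\theta)<\lambda$, then $(*)_{\beth_\omega(\theta)^+}$ holds,
so there is $d\in O_C\cap K$. But then $f(d)\subset K$ meets $C$, contrary to
(\ref{eq:bad}).

Finally, by Claim \ref{cl:limit} there is a limit cardinal strictly between
$\theta$ and $\lambda$. Since $\beth_\omega(\theta)\ge\lambda$, it is not a
strong limit.
\end{proof}

It remains to derive a contradiction from (C), which we assume from now on. If
$\theta$ is regular and is not the successor of a singular cardinal, then
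$\cf[\sigma]^{\le\omega}<\theta$ for all $\sigma<\theta$. In this case Claim
\ref{cl:down} with $\nu=\omega$ contradicts the minimality of $\theta$. So
$\theta\in\{\mu,\mu^+\}$ for a singular cardinal $\mu\in K$. We have
$\mu^+<\lambda$, so $\mu^+$ is tame. Using an injection in $K$, we may assume
that $C\subset\mu^+$.

Let the rule $f$ and the neighbourhood $W$ witness that $C$ is visible. Choose
in $K$ a sequence $\langle P_\alpha:\alpha<\mu^+\rangle$ which is cofinal in
$[\mu^+]^{\le\omega}$. Let $\varphi(y)$ be the least $\alpha$ with
$f(y)\cap\mu^+\subset P_\alpha$. From now on $w_s$ and the term $s$-closed
refer to these data. We want to apply the Twin Lemma to a set of size less than
$\mu$.

Put $\kappa=\cf\mu$. Choose in $K$ an increasing sequence
$\langle\mu_i:i<\kappa\rangle$ of regular cardinals, cofinal in $\mu$, with
$\mu_0>\kappa$. We use the following theorem of Todorcevic
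\cite[Section 7.3]{T}: if $\square_\mu$ holds, then there is
$\rho:[\mu^+]^2\to\mu$ such that
$|\{\alpha<\beta:\rho(\alpha,\beta)\le\nu\}|\le|\nu|+\omega$ for all
$\beta<\mu^+$ and $\nu<\mu$, and
\begin{align*}
\rho(\xi,\beta)&\le\max\{\rho(\xi,\alpha),\rho(\alpha,\beta)\},\\
\rho(\xi,\alpha)&\le\max\{\rho(\xi,\beta),\rho(\alpha,\beta)\}
\end{align*}
for all $\xi<\alpha<\beta<\mu^+$. Take such a $\rho\in K$ and put
\[
e(\beta,i)=\{\alpha<\beta:\rho(\alpha,\beta)\le\mu_i\}.
\]
These sets increase with $i$, their union is $\beta$, and
$|e(\beta,i)|\le\mu_i$. If $\alpha\in e(\beta,i)$, then
$e(\alpha,i)=e(\beta,i)\cap\alpha$.

Next we choose in $K$ a matrix of sets $Z(\alpha,i)\in[\mu^+]^{\le\mu_i}$, for
$\alpha<\mu^+$ and $i<\kappa$, with the following property:
\begin{equation}\label{eq:dom}
\begin{gathered}
\text{if $Z_i\in[\mu^+]^{\le\mu_i}$ for $i<\kappa$, then there are unboundedly}\\
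\text{many $\alpha<\mu^+$ such that $Z_i\subset Z(\alpha,i)$ for all $i<\kappa$.}
\end{gathered}
\end{equation}
To see that one exists, use (C) to find a family $\mc Q$ of $\mu^+$ subsets of
$\mu^+$ which includes a cofinal subfamily of each $[\mu^+]^{\le\mu_i}$. By (C)
again, there is a list $\langle\mc Y_\alpha:\alpha<\mu^+\rangle$ of a cofinal
subfamily of $[\mc Q]^{\le\kappa}$ in which every member occurs unboundedly
often. Put $Z(\alpha,i)=\bigcup\{Q\in\mc Y_\alpha:|Q|\le\mu_i\}$.

Finally, let
\[
M(\beta,i)=\bigcup\{Z(\alpha,i):\alpha\in e(\beta,i)\}.
\]
This set has size at most $\mu_i$. Well-order its elements $\xi$ first by the
least $\alpha\in e(\beta,i)$ with $\xi\in Z(\alpha,i)$, and then by the order
of the ordinals. Then
\begin{equation}\label{eq:init}
\text{if $\alpha\in e(\beta,i)$, then $M(\alpha,i)$ is an initial segment of
$M(\beta,i)$.}
\end{equation}

\begin{claim}\label{cl:closed}
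For every open set $s$ there are $\beta<\mu^+$ and $j<\kappa$ such that
$M(\beta,i)$ is $s$-closed whenever $j\le i<\kappa$.
\end{claim}

\begin{proof}
By (C), $\cf[\mu_i]^{\le\omega}=\mu_i$. So for each $\alpha<\mu^+$ and
$i<\kappa$ there is $M^*(\alpha,i)\in[\mu^+]^{\le\mu_i}$ such that
$w_s[M(\alpha,i)]\subset M^*(\alpha,i)$ and every countable subset of
$M(\alpha,i)$ is contained in $P_\eta$ for some $\eta\in M^*(\alpha,i)$.

Pick $\zeta\in\{\omega_1,\omega_2\}$ different from $\kappa$. By
(\ref{eq:dom}) there is a strictly increasing sequence
$\langle\beta_\xi:\xi<\zeta\rangle$ in $\mu^+$ such that
\[
M^*(\beta_\xi,i)\subset Z(\beta_{\xi+1},i)
\quad\text{for all $\xi<\zeta$ and $i<\kappa$.}
\]
Let $\beta<\mu^+$ be its supremum. As $\zeta$ and $\kappa$ are distinct regular
cardinals, there is $j<\kappa$ such that
\[
I=\{\xi<\zeta:\beta_\xi,\beta_{\xi+1}\in e(\beta,j)\}
\]
is cofinal in $\zeta$.

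Let $j\le i<\kappa$. Then $M(\beta,i)$ is the increasing union of the sets
$M(\beta_\xi,i)$ for $\xi\in I$, and each of its countable subsets lies in one
of them. For $\xi\in I$ we have
$M^*(\beta_\xi,i)\subset Z(\beta_{\xi+1},i)\subset M(\beta,i)$. Hence
$M(\beta,i)$ is $s$-closed.
\end{proof}

Choose in $K$ a function $s\mapsto(\beta(s),j(s))$ which gives such a pair for
every open set $s$.

\begin{claim}\label{cl:small}
There are $s\in\mc N(V(x,W))$, $\gamma\in K\cap\mu^+$ and $i\in K\cap\kappa$
such that $j(s)\le i$ and $\beta(s)\in e(\gamma,i)$.
\end{claim}

\begin{proof}
The set
\[
E=\{(\beta(s),j(s)):s\in\mc N(V(x,W))\}\subset\mu^+\times\kappa
\]
is visible, and so is its projection to $\mu^+$. If $\kappa=\omega$, the
tameness of $\mu^+$ gives $s\in\mc N(V(x,W))$ and $\gamma\in K\cap\mu^+$ with
$\beta(s)<\gamma$. Then any sufficiently large $i<\omega$ works.

If $\kappa>\omega$, then $\cf[\mu]^{\le\omega}=\mu$ by (C). So Claim
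\ref{cl:down} applies to $R=\mu^+\times\kappa$ with $\nu=\omega$. It follows
that $E\cap(\gamma\times\kappa)$ is visible for some $\gamma\in K\cap\mu^+$.
The image of this set under the function
\[
(\beta,j)\mapsto\min\{i\ge j:\beta\in e(\gamma,i)\}
\]
is a visible subset of $\kappa$. By (\ref{eq:tame}) it has an element below
some $i\in K\cap\kappa$, and this $i$ works.
\end{proof}

Take $s$, $\gamma$ and $i$ from Claim \ref{cl:small}. The set $M(\gamma,i)$ and
its well-ordering belong to $K$. By (\ref{eq:init}), $M(\beta(s),i)$ is an
$s$-closed initial segment of it. By the Twin Lemma,
\[
C'=\{\alpha\in M(\gamma,i):P_\alpha\cap\varphi[W]\ne\emptyset\}
\]
is visible. Since $|M(\gamma,i)|<\mu\le\theta$, the minimality of $\theta$
gives some $\alpha\in C'\cap K$. Then $P_\alpha\subset K$, so $\varphi(z)\in K$
for some $z\in W$. Therefore
\[
\emptyset\ne f(z)\cap C\subset P_{\varphi(z)}\subset K,
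\]
which is impossible by (\ref{eq:bad}).

So each of (A), (B) and (C) implies $(*)_{d(X)^+}$, and Theorem \ref{tm:main}
follows. \qed

\end{document}
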